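\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Eynard-Orantin recursion for dessins via Cauchy's formula]
{The Eynard-Orantin recursion for dessins d'enfants
via Cauchy's integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitrescu, Mulase, Safnuk and Sorkin showed that the Laplace transform of
the number of clean Belyi morphisms obeys the Eynard-Orantin recursion on
the curve $x=z+1/z$, $y=-z$. We give a short, self-contained proof. The
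edge-contraction equation is written as a Cauchy integral over one circle.
Its integrand is already that of the recursion, and the only poles inside
the circle are the two branch points. The same integral gives the annulus
amplitude and the Laurent polynomiality of all the stable forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\emph{Why should contracting an edge of a graph lead to a residue at a
branch point?} The answer given in this paper is that the two operations
are expressed by the same integral. Edge contraction computes it on a
circle $|x|=r>2$, and the Eynard-Orantin recursion computes it on two
small circles around $x=\pm2$.

Let $D_{g,n}(\mu_1,\dots,\mu_n)$ count the clean Belyi morphisms from
connected curves of genus $g$ whose $n$ labeled poles have orders
$\mu_1,\dots,\mu_n$, each weighted by the reciprocal of its number of
automorphisms. Its Laplace transform, written in the variables
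$x_i=e^{w_i}$, defines the symmetric differential forms
\begin{equation}
\label{eq:W}
W_{g,n}(t_1,\dots,t_n)=d_1\cdots d_n
\sum_{\mu_1,\dots,\mu_n>0}
\frac{D_{g,n}(\mu_1,\dots,\mu_n)}{x_1^{\mu_1}\cdots x_n^{\mu_n}},
\qquad (g,n)\ne(0,1).
\end{equation}
The coordinates are related by
\begin{equation}
\label{eq:curve}
x=z+\frac1z,\qquad y=-z,\qquad z=\frac{t+1}{t-1},
\end{equation}
and the series is placed on the sheet $|z|<1$. We write
$N=\{2,\dots,n\}$ and $t_I=(t_i)_{i\in I}$. Terms of negative genus are
zero. The statement we prove is the main theorem of Dumitrescu, Mulase,
Safnuk and Sorkin \cite[Theorems~1.2 and~4.3]{DMSS}, together with the
facts that give it a meaning.

\begin{thm}
\label{thm:main}
The series in \eqref{eq:W} converge for $|x_1|,\dots,|x_n|>2$, and
\begin{equation}
\label{eq:W02}
W_{0,2}(t_1,t_2)=\frac{dt_1\,dt_2}{(t_1+t_2)^2}.
\end{equation}
For $2g-2+n>0$, the function $W_{g,n}/dt_1\cdots dt_n$ is a Laurent
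polynomial in $t_1^2,\dots,t_n^2$, and
\begin{equation}
\label{eq:EO}
W_{g,n}(t_1,t_N)=-\frac1{64}\,\frac1{2\pi i}\int_\gamma
\left(\frac1{t+t_1}+\frac1{t-t_1}\right)
\frac{(t^2-1)^3}{t^2}\,\frac{dt_1}{dt}\;Q_{g,n}(t,t_N),
\end{equation}
where
\begin{equation}
\label{eq:Q}
Q_{g,n}(t,t_N)=W_{g-1,n+1}(t,-t,t_N)
+\sum^{\mathrm{no}\ (0,1)}_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
W_{g_1,|I|+1}(t,t_I)\,W_{g_2,|J|+1}(-t,t_J).
\end{equation}
The sum omits the products with a factor of type $(0,1)$. As in
\cite{DMSS}, $Q_{1,1}$ is read as $-dt^2/4t^2$, and
$\frac1{2\pi i}\int_\gamma$ is the sum of the residues at $t=0$ and
$t=\infty$.
\end{thm}

Several proofs are known. In \cite{DMSS}, formula \eqref{eq:W02} is
obtained by summing the numbers $D_{0,2}$ found by Kodama and Pierce
\cite{KP}. The edge-contraction equation is then turned into a
differential recursion containing the divided differences
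\begin{equation}
\label{eq:divided}
\frac{\partial}{\partial x_j}\,
\frac{w_{g,n-1}(x_1,x_{N\setminus\{j\}})-w_{g,n-1}(x_N)}{x_1-x_j},
\qquad w_{g,n}=\frac{W_{g,n}}{dx_1\cdots dx_n}.
\end{equation}
That recursion is rewritten in the coordinate $t$ and matched, term by
term, with the residues of \eqref{eq:EO} at $\pm t_1,\dots,\pm t_n$.
The theorem is also the Gaussian case of Eynard's solution of the loop
equations \cite{E2004,E2016}. On that route one first establishes the
analytic continuation of $W_{g,n}$, the location of its poles, and its
behavior under the exchange of sheets. One then applies Cauchy's formula
and discards the terms that are regular at the ramification points.
Kazarian and Zograf \cite{KZ} give a streamlined proof through the Virasoro
constraints and a projection onto odd Laurent forms. Borot, Giacchetto and
Merkens \cite{BGM} give a bijective proof, in which the kernel enumerates
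annular ``skin maps'' and a further analytic argument recovers the
residues. The works \cite{BGM,E2004,E2016,KZ} also cover more general
counting problems, about which we make no claim.

Our simplification comes from never forming \eqref{eq:divided}. We keep
$x_1,\dots,x_n$ outside the contour, so that an edge joining two vertices
contributes only a factor $(x-x_j)^{-2}$ to the integrand. This factor is
exactly the amount by which $W_{0,2}$ fails to be odd under
$t\mapsto-t$. The integrand of the edge-contraction equation is therefore
\emph{equal} to that of \eqref{eq:EO}, up to the degree $2$ of the map
$t\mapsto x$. In the inductive step no residue is evaluated, no term is
discarded, and no cancellation of poles at $t_1=\pm t_j$ has to be checked.
The rationality, the poles and the parity of $W_{g,n}$ are read off after
the recursion has been proved for it. No stable case has to be computed
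to start the induction.

The ingredients have earlier sources. The edge-contraction equation is
due to Tutte \cite{T} in genus $0$ and to Walsh and Lehman \cite{WL} in
general. Extracting the negative part of a series by a contour integral is
standard for loop equations, and their solution in terms of poles at the
branch points goes back to \cite{ACKM}. The closest relatives of our
Proposition~\ref{prop:Cauchy} are the integral operator that inverts the
loop equation in \cite{E2004} and \cite[Section~3.2]{CE}, and the skinning
decomposition of \cite{BGM}. In particular, its case $(g,n)=(0,2)$ is the
annulus formula of \cite[Theorem~A]{BGM} for maps without internal faces.
What this paper contributes is the short passage from edge contraction to
the full theorem. None of the results just mentioned is assumed.

Section~\ref{sect:curve} expresses the recursion kernel in the coordinate
$x$. Section~\ref{sect:count} proves the edge-contraction equation and
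finds the spectral curve from it. Section~\ref{sect:LT} writes the
equation as a Cauchy integral and proves Theorem~\ref{thm:main}. The
appendix, which the proof does not use, works out two examples.

\section{The spectral curve and the recursion kernel}
\label{sect:curve}

The map $t\mapsto x=2+4/(t^2-1)$ is a double covering of $\bP^1$ with deck
transformation $t\mapsto-t$. It is ramified at $t=0$ and $t=\infty$, which
lie over $x=-2$ and $x=2$. Substitution of $-t$ in a differential form
always means pull-back, so it also changes $dt$ to $-dt$. Put
$s=x-2z=1/z-z$, and let $x_i,z_i,s_i$ be the values of $x,z,s$ at $t_i$.
From \eqref{eq:curve},
\begin{equation}
\label{eq:coords}
s=-\frac{4t}{t^2-1},\qquad
dx=-\frac{8t\,dt}{(t^2-1)^2},\qquad
x_1-x=\frac{4(t^2-t_1^2)}{(t^2-1)(t_1^2-1)}.
\end{equation}

With $W_{0,1}=y\,dx$ and $W_{0,2}$ as in \eqref{eq:W02}, the
Eynard-Orantin kernel \cite{EO} is
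$$
K(t,t_1)=\frac12\,
\frac{\int_t^{-t}W_{0,2}(\cdot,t_1)}{W_{0,1}(-t)-W_{0,1}(t)}
=-\frac1{64}\left(\frac1{t+t_1}+\frac1{t-t_1}\right)
\frac{(t^2-1)^3}{t^2}\,\frac{dt_1}{dt},
$$
since the denominator is $-s\,dx$. Thus \eqref{eq:EO} is the recursion
attached to the curve \eqref{eq:curve}, and it reads
\begin{equation}
\label{eq:EOres}
W_{g,n}=\Res_{t=0}KQ_{g,n}+\Res_{t=\infty}KQ_{g,n}.
\end{equation}
By \eqref{eq:coords}, $K$ is a multiple of the Cauchy kernel of the
$x$-line:
\begin{equation}
\label{eq:K}
K(t,t_1)=-\frac{(t^2-1)^3}{32\,t\,(t^2-t_1^2)}\,\frac{dt_1}{dt}
=\frac{1}{2s_1(x_1-x)}\,\frac{dx_1}{dx}.
\end{equation}

\begin{rem}
We have written $Q_{g,n}$ as in \cite[Definition~2.1]{DMSS}. In
\cite[Theorem~1.2]{DMSS} the products containing $W_{0,2}$ are displayed
separately. The two expressions agree, with the understanding that for
$(g,n)=(0,3)$ each product is counted once, as it is in
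\cite[Remark~4.2]{DMSS}.
\end{rem}

\section{Counting dessins by edge contraction}
\label{sect:count}

A clean Belyi morphism is a covering of $\bP^1$ branched only over
$0,1,\infty$, with profile $(2,\dots,2)$ over $1$. It is encoded by the
inverse image of an arc from $1$ to $\infty$, which is a ribbon graph with
its vertices at the poles. In these terms the definition of
\cite[Section~3]{DMSS} is
$$
D_{g,n}(\mu_1,\dots,\mu_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}.
$$
Here $\Gamma$ runs over the connected ribbon graphs of genus $g$ with $n$
labeled vertices of degrees $\mu_1,\dots,\mu_n$, and automorphisms fix
every vertex.

Given $\mu\in\bZ_{\ge0}^n$, attach to the $i$-th vertex a word of $\mu_i$
distinct half-edges, read cyclically. A perfect matching of all the
half-edges defines a ribbon graph, and hence a closed oriented surface.
An isolated vertex gives a sphere. Let $C_{g,n}(\mu)$ be the number of
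matchings whose surface is connected of genus $g$. If some $\mu_i$ is zero,
then $C_{g,n}(\mu)=0$, except that $C_{0,1}(0)=1$. Otherwise
$\prod_i\bZ/\mu_i\bZ$ acts on these matchings by rotating the words. The
orbits are the graphs $\Gamma$ and the stabilizers are their automorphism
groups, so
\begin{equation}
\label{eq:CD}
C_{g,n}(\mu)=\mu_1\cdots\mu_n\,D_{g,n}(\mu).
\end{equation}

\begin{prop}[\cite{T,WL}]
\label{prop:Tutte}
For all $m,\mu_2,\dots,\mu_n\ge0$,
\begin{multline}
\label{eq:Tutte}
C_{g,n}(m+1,\mu_N)
=\sum_{j\in N}\mu_j\,C_{g,n-1}(m+\mu_j-1,\mu_{N\setminus\{j\}})
\\
+\sum_{a+b=m-1}\Bigg[C_{g-1,n+1}(a,b,\mu_N)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
C_{g_1,|I|+1}(a,\mu_I)\,C_{g_2,|J|+1}(b,\mu_J)\Bigg],
\end{multline}
where terms with a negative argument are zero.
\end{prop}

\begin{proof}
Let $h$ be the first half-edge at vertex $1$. We fix its partner $h'$ and
count the matchings of the remaining half-edges.

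\begin{case}
The partner is one of the $\mu_j$ half-edges at a vertex $j\ne1$. Write the
two words as $hA$ and $Bh'B'$. Contracting the edge replaces them by the
single word $AB'B$, of length $m+\mu_j-1$, and does not change the surface.
This gives the first sum.
\end{case}

\begin{case}
The word at vertex $1$ is $hAh'B$, where $A$ and $B$ have lengths $a$ and
$b$ with $a+b=m-1$. Cut the surface along this loop and collapse each of
the two boundary circles to a point. We obtain the surface of the remaining
matching, with vertex $1$ replaced by two vertices carrying $A$ and $B$.
The old surface is connected of genus $g$ if and only if the new one either
is connected of genus $g-1$, or has two components of total genus $g$, one
containing each new vertex. This gives the second sum.\qedhere
\end{case}
\end{proof}

\begin{rem}
Dividing \eqref{eq:Tutte} by $\mu_2\cdots\mu_n$ gives
\cite[Theorem~1.1]{DMSS}, provided that $\alpha D_{0,1}(\alpha)$ is read as
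$1$ at $\alpha=0$. The need for these degree $0$ terms is pointed out in
\cite{KZ}.
\end{rem}

Define the formal series
$$
w_{g,n}(x_1,\dots,x_n)=(-1)^n\sum_{\mu\in\bZ_{\ge0}^n}
\frac{C_{g,n}(\mu)}{x_1^{\mu_1+1}\cdots x_n^{\mu_n+1}}.
$$
By \eqref{eq:CD} we have $W_{g,n}=w_{g,n}\,dx_1\cdots dx_n$ for
$(g,n)\ne(0,1)$. For $(g,n)=(0,1)$, equation \eqref{eq:Tutte} says that
$u=-w_{0,1}=x^{-1}+\cdots$ satisfies $xu-1=u^2$. Hence $u$ is the branch of
$z$ with $|z|<1$, and on this sheet
\begin{equation}
\label{eq:w01}
w_{0,1}=-z=y,\qquad s=x+2w_{0,1}=x\sqrt{1-4/x^2}.
\end{equation}
This identifies \eqref{eq:curve} as the spectral curve of the problem. It
also shows that the expansions of $w_{0,1}$ and $1/s$ in $x^{-1}$ converge
for $|x|>2$.

\section{The Laplace transform as a Cauchy integral}
\label{sect:LT}

For $(g,n)\ne(0,1)$ put
\begin{multline}
\label{eq:R}
R_{g,n}(x,x_N)=w_{g-1,n+1}(x,x,x_N)
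+\sum^{\mathrm{no}\ (0,1)}_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
w_{g_1,|I|+1}(x,x_I)\,w_{g_2,|J|+1}(x,x_J)
\\
+\sum_{j\in N}\frac{w_{g,n-1}(x,x_{N\setminus\{j\}})}{(x-x_j)^2}.
\end{multline}
Every $w_{g',n'}$ occurring here has $2g'-2+n'<2g-2+n$.

\begin{prop}
\label{prop:Cauchy}
Let $(g,n)\ne(0,1)$. The series $w_{g,n}$ converges absolutely when all
$|x_i|>2$, and for $2<r<\min_i|x_i|$ we have
\begin{equation}
\label{eq:Cauchy}
w_{g,n}(x_1,x_N)=-\frac1{2\pi i}\oint_{|x|=r}
\frac{R_{g,n}(x,x_N)}{s_1(x_1-x)}\,dx.
\end{equation}
\end{prop}

\begin{proof}
We first work with power series in the $x_j^{-1}$, $j\in N$, whose
coefficients are formal Laurent series in $x^{-1}$, and we expand
$$
\frac1{(x-x_j)^2}=\sum_{\mu_j\ge1}\frac{\mu_j\,x^{\mu_j-1}}{x_j^{\mu_j+1}}.
$$
Consider $s\,w_{g,n}(x,x_N)+R_{g,n}(x,x_N)$. By \eqref{eq:w01}, its first
term is $x\,w_{g,n}$ plus the two products omitted from \eqref{eq:R}. So
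for $m\ge0$ its coefficient of $x^{-m-1}\prod_{j}x_j^{-\mu_j-1}$ is
$(-1)^n$ times the difference of the two sides of \eqref{eq:Tutte}, which
is zero. On the other hand, $s\,w_{g,n}$ contains only negative powers of
$x$, because $C_{g,n}(0,\mu_N)=0$. Hence $-s\,w_{g,n}$ is the part of
$R_{g,n}$ consisting of the negative powers of $x$.

By induction on $2g-2+n$, starting from \eqref{eq:w01}, the series
$R_{g,n}$ converges absolutely when $|x|>2$ and $|x_j|>|x|$ for all
$j\in N$. The terms of its negative part decrease as $|x|$ grows, so that
part converges absolutely whenever $|x|$ and all $|x_j|$ exceed $2$.
Multiplying by $1/s$, we get the same for $w_{g,n}$. Finally, the value of
the negative part at $x_1$ is extracted by integrating against
$(x_1-x)^{-1}=\sum_{m\ge0}x^mx_1^{-m-1}$, which gives \eqref{eq:Cauchy}.
\end{proof}

\begin{cor}
\label{cor:02}
Formula \eqref{eq:W02} holds, and
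\begin{equation}
\label{eq:flip}
W_{0,2}(-t,t_j)=-W_{0,2}(t,t_j)-\frac{dx\,dx_j}{(x-x_j)^2}.
\end{equation}
\end{cor}

\begin{proof}
We have $R_{0,2}=-z/(x-x_2)^2$. Outside the circle, the integrand of
\eqref{eq:Cauchy} has poles only at $x_1$ and $x_2$, and none at $\infty$.
The two residues give
$s_1w_{0,2}=\frac{\partial}{\partial x_2}\frac{z_1-z_2}{x_1-x_2}$.
By \eqref{eq:curve} and \eqref{eq:coords},
$$
W_{0,2}=\frac{dx_1}{s_1}\;d_2\,\frac{z_1-z_2}{x_1-x_2}
=\frac{2\,dt_1}{t_1^2-1}\;d_2\,\frac{(t_1+1)(t_2+1)}{2(t_1+t_2)}
=\frac{dt_1\,dt_2}{(t_1+t_2)^2}.
$$
Then \eqref{eq:flip} follows, because \eqref{eq:coords} gives
\[
\frac{dx\,dx_j}{(x-x_j)^2}=\frac{4\,t\,t_j\,dt\,dt_j}{(t^2-t_j^2)^2}
=\frac{dt\,dt_j}{(t-t_j)^2}-\frac{dt\,dt_j}{(t+t_j)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convergence and \eqref{eq:W02} have been proved. Let $2g-2+n>0$, and assume
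the Laurent polynomiality of every $W_{g',n'}$ with
$0<2g'-2+n'<2g-2+n$. For $(0,3)$ and $(1,1)$ this assumption is empty.

\smallskip
\emph{The integrand.}
By assumption, each of these stable forms changes sign when one argument
$t$ is replaced by $-t$. So does $W_{0,2}$, apart from the last term of
\eqref{eq:flip}. Use this to remove every $-t$ from \eqref{eq:Q}. The extra
term arises once for each $j\in N$, from the product
$W_{g,n-1}(t,t_{N\setminus\{j\}})\,W_{0,2}(-t,t_j)$, and these terms make up
the last sum of \eqref{eq:R}. Thus on the sheet $|z|<1$,
$$
Q_{g,n}(t,t_N)=-R_{g,n}(x,x_N)\,dx^2\,dx_2\cdots dx_n.
$$
This includes the case $(1,1)$, since $-dt^2/4t^2=-W_{0,2}(t,t)$. In view
of \eqref{eq:K}, formula \eqref{eq:Cauchy} now reads
\begin{equation}
\label{eq:circle}
W_{g,n}(t_1,t_N)=\frac{2}{2\pi i}\oint_{|x|=r}K(t,t_1)\,Q_{g,n}(t,t_N).
\end{equation}

\smallskip
\emph{The contour.}
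Fix $t_1,\dots,t_n$ with $|z_i|<1$ and $|x_i|>r$. By \eqref{eq:K},
\eqref{eq:W02} and the assumption, $KQ_{g,n}$ is a rational $1$-form in $t$
whose poles lie among $0,\infty,\pm t_1,\dots,\pm t_n$. It is invariant
under $t\mapsto-t$. For $K$ this is seen in \eqref{eq:K}. In $Q_{g,n}$ the
substitution exchanges $(g_1,I)$ with $(g_2,J)$, and exchanges two
arguments of the symmetric form $W_{g-1,n+1}$; it also fixes $-dt^2/4t^2$.
Therefore $KQ_{g,n}$ is the pull-back of a rational $1$-form $\eta$ on the
$x$-line, with poles among $-2,2,x_1,\dots,x_n$. Only $\pm2$ lie inside the
circle $|x|=r$. A residue is doubled by pull-back at a simple ramification
point, so \eqref{eq:circle} becomes
$$
W_{g,n}=2\Res_{x=-2}\eta+2\Res_{x=2}\eta
=\Res_{t=0}KQ_{g,n}+\Res_{t=\infty}KQ_{g,n}.
$$
This is the recursion \eqref{eq:EOres}.

\smallskip
\emph{Laurent polynomiality.}
Apart from the differentials, $KQ_{g,n}$ is a sum of products of
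$(t^2-t_1^2)^{-1}$, of factors $(t\pm t_j)^{-2}$ with $j\in N$, and of
Laurent polynomials in $t,t_2,\dots,t_n$. Every coefficient of its
expansion at $t=0$ or $t=\infty$ is therefore a Laurent polynomial in
$t_1^2,t_2,\dots,t_n$. By the recursion, so is $W_{g,n}/dt_1\cdots dt_n$.
This function is symmetric by \eqref{eq:W}, so it is even in every
variable. The induction is complete, and \eqref{eq:EO}, being an identity
of Laurent polynomials, holds for all $t_1,\dots,t_n\in\bC^*$.
\end{proof}

\appendix

\section{Calculation of the first two stable forms}

The following examples check the signs and constants against direct counts.

For $(g,n)=(1,1)$, formulas \eqref{eq:W02} and \eqref{eq:coords} give
$R_{1,1}=w_{0,2}(x,x)=s^{-4}=(x^2-4)^{-2}$. This has only negative powers
of $x$, so $w_{1,1}=-s^{-5}$ and
$$
W_{1,1}(t)=-\frac1{128}\,\frac{(t^2-1)^3}{t^4}\,dt
=-\left(\frac1{x^5}+\frac{10}{x^7}+\frac{70}{x^9}+\cdots\right)dx.
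$$
The coefficients $1,10,70$ are the numbers of genus $1$ matchings of
$4,6,8$ half-edges at one vertex.

For $(g,n)=(0,3)$ we have
$$
KQ_{0,3}=\frac{(t^2-1)^3}{32\,t\,(t^2-t_1^2)}
\left[\frac1{(t+t_2)^2(t-t_3)^2}+\frac1{(t-t_2)^2(t+t_3)^2}\right]
dt\,dt_1dt_2dt_3.
$$
The poles at $0$ and $\infty$ are simple, and their residues add up to
$$
W_{0,3}=-\frac1{16}\left(1-\frac1{t_1^2t_2^2t_3^2}\right)dt_1dt_2dt_3
=\big(2(z_1+z_2+z_3)+\cdots\big)\,dz_1dz_2dz_3.
$$
Since $z=x^{-1}+\cdots$, this gives $D_{0,3}(1,1,2)=1$, which counts the
path with two edges. Both forms agree with those of
\cite[Section~4]{DMSS}.

\end{document}
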